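\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,vlined,linesnumbered,ruled]{algorithm2e}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof for Nash equilibria in routing games with edge priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheffler, Strehler, and Vargas Koch proved that every symmetric routing game with edge priorities has a pure Nash equilibrium, and that one can be computed in time $\bigO(k(m^2+n\log n))$ for $k$ players, $n$ nodes, and $m$ edges. They derive existence from the correctness of an algorithm that runs a modified Dijkstra search for every player. We give a short existence proof that uses no shortest paths. Each edge is labeled with the earliest time at which one of the players not yet routed enters it, minimized over all strategies of all these players. The properties we need can be read off from this definition. To compute an equilibrium, it suffices to raise some labels by one after each player. This takes time $\bigO(km^2+n\log n)$, and $\bigO(km+n\log n)$ for global priorities.
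\end{abstract}

\section{Motivation}
\label{sec:motivation}

A driver on a side road has to yield to the main road, no matter how long she has been waiting. Routing games with edge priorities, introduced by Scheffler, Strehler, and Vargas Koch~\cite{SSV18}, model this rule. Players travel through a network over time, and a conflict at the entrance of an edge is decided by the edges from which the competitors come.

In such a game it is not enough to reach a node early, since a waiting player can be overtaken. There are even networks in which every equilibrium makes some player drive in cycles~\cite[Theorem~4]{SSV18}. Nevertheless, the main result of~\cite{SSV18} (Theorems~1 and~7 there) states that a pure Nash equilibrium exists and can be computed efficiently if all players share one source and one sink. Both claims are proved by analyzing the algorithm \textsc{Pathfinder}. It maintains three families of time labels, traces a path backwards from the sink for each player, and then restores the earliest arrival times by a modified Dijkstra search.

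\paragraph*{Our Contribution}
We give a simpler proof of this result, for the same class of games. From~\cite{SSV18} we keep the order in which the players are routed and the backward choice of edges by priority. What changes is the origin of the labels. We let the game itself define one number per edge: the earliest time at which any remaining player enters the edge, under any choice of strategies of the remaining players. By definition, no deviation and no chain of displacements can beat this time. A profile attaining the minimum shows that the edge has spare capacity at this time and that a suitable preceding edge exists. Hence the existence proof needs no shortest path computation, no update rule, and no distinction between direct and indirect delays.

The algorithm becomes simpler as well. After one ordinary shortest path computation, its only update step is to increase a label by one, and this happens at most once per edge and player.

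Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:model} recalls the game. We prove existence in Section~\ref{sec:existence} and treat the computation in Section~\ref{sec:alg}. Some variants are discussed in Section~\ref{sec:disc}.

\section{Pointers to Earlier Work}
\label{sec:lit}

Routing the players one at a time is the usual way to construct equilibria in atomic routing games over time, see Hoefer et al.~\cite{HMRT11}, Werth et al.~\cite{WHK14}, and Harks et al.~\cite{HPSTV18}. With first-in first-out queues and ties broken by player number, the argument takes only a few lines, see for instance Schmand et al.~\cite{SSS25}. It relies on the fact that being first at every node protects a player, which fails under edge priorities.

The closest work is~\cite{SSV18}, and the comparison of two competing players in Lemma~\ref{lem:ontime} below goes back to it. A journal version appeared as~\cite{SSV22}; our comparisons and theorem numbers refer to the arXiv version. Cao et al.~\cite{CCCW17,CCCW21} use edge priorities to break ties in first-in first-out queues on acyclic networks. They also select paths backwards, and their \emph{iteratively dominating} profiles protect each player against all choices of the later ones. Their labels are the best arrival times of a single player added to those already routed, and optimality against arbitrary behavior of the others is a conclusion of their analysis. We take the minimum over all such behavior as the definition.

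Raising a lower bound when no edge supports it any longer is a classical device. It appears in the decremental distance algorithm of Even and Shiloach~\cite{ES81} and in the relabel operation of Goldberg and Tarjan~\cite{GT88}. The only result we use without proof is that the distances from one node in a graph with nonnegative lengths can be computed in time $\bigO(m+n\log n)$~\cite{FT87}.

\section{The Routing Model}
\label{sec:model}

We recall the \emph{symmetric routing game with edge priorities} of~\cite{SSV18}.

\subsection{Network and rules}

Let $G=(V,E)$ be a directed graph with $n$ nodes and $m$ edges, where loops and parallel edges are allowed. Every edge $e$ has an integral capacity $u(e)\ge 1$ and a transit time $\tau(e)\in\N_0$. There is a source $s$ without incoming edges and a sink $t\neq s$ that is reachable from $s$. Every edge $e=(v,w)$ has a \emph{priority list} $\pi(e)$, which orders the edges entering $v$. The game is \emph{global} if this list depends only on $v$, in which case it is stored once per node.

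Each of the Players $1,\dots,k$ chooses an $s$-$t$ path, which may repeat nodes and edges. Time is discrete. A player \emph{requests} its first edge from time $0$ on until it is admitted. After entering an edge $f$ at time $\eta$, it requests its next edge from time $\eta+\tau(f)$ on. In every time step, the players requesting an edge $e$ are ranked
\begin{enumerate}
\item by the position of their current edge in $\pi(e)$,
\item then by the time at which they entered their current edge,
\item then by their number.
\end{enumerate}
Smaller values are better, and at the source only the number counts. The first $u(e)$ players enter $e$, or all of them if there are fewer. The others wait.

\subsection{Objective of the players}

A \emph{profile} $P=(P_1,\dots,P_k)$ consists of one path per player. The cost of a player is its arrival time, that is, the time at which it enters its last edge plus the transit time of this edge. A profile is a \emph{pure Nash equilibrium} (PNE) if no player can lower its cost by changing only its own path.

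\subsection{Standing assumptions}

As in~\cite{SSV18}, there is no directed cycle of total transit time zero. Thus every time step can be evaluated node by node, in a topological order with respect to the edges of transit time zero, and a profile determines all entry times. Every player arrives, because paths are finite and a request is refused only when another player advances. Finally, we assume that every edge lies on an $s$-$t$ path. Other edges occur in no strategy and can be deleted in linear time.

\section{Existence of Equilibria}
\label{sec:existence}

In this section we prove the first half of the main result.

\begin{theorem}[{\cite[Theorem~1]{SSV18}}]\label{thm:existence}
Every symmetric routing game with edge priorities has a PNE.
\end{theorem}

We choose the paths in the order of the players. A \emph{completion} of $P_1,\dots,P_{i-1}$ is any profile in which the first $i-1$ players use these paths. Given labels $\theta:E\to\N_0$, an edge $f$ in $\pi(e)$ is a \emph{feeder} of $e$ if
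\[
\theta(f)+\tau(f)\le\theta(e).
\]
We call $\theta$ a \emph{timetable for Player~$i$} if the following holds for every edge $e$ and every completion of $P_1,\dots,P_{i-1}$.
\begin{itemize}
\item[(T1)] No Player $j\ge i$ enters $e$ before time $\theta(e)$.
\item[(T2)] Fewer than $u(e)$ of the Players $1,\dots,i-1$ enter $e$ at time $\theta(e)$.
\item[(T3)] The edge $e$ leaves $s$ or has a feeder.
\end{itemize}

A \emph{backward path} of a timetable is built as follows. Start with any edge $e$ into $t$ that minimizes $\theta(e)+\tau(e)$. As long as the first edge of the path does not leave $s$, prepend its feeder of highest priority. No edge can occur twice, since adding the feeder inequalities between two occurrences would give a cycle of transit time zero. So we reach $s$ after at most $m$ edges.

\begin{lemma}\label{lem:ontime}
Let $P_i$ be a backward path of a timetable $\theta$ for Player~$i$. In every completion of $P_1,\dots,P_i$, Player~$i$ enters each edge $e$ of $P_i$ at time $\theta(e)$. In no completion of $P_1,\dots,P_{i-1}$ does it arrive earlier.
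\end{lemma}

\begin{proof}
We use induction along $P_i$. An edge $e$ of $P_i$ is either the first one, or it is preceded by a feeder $f$, which Player~$i$ has entered at time $\theta(f)$. By (T1), Player~$i$ does not enter $e$ before time $\theta(e)$, so in both cases it requests $e$ at that time.

We claim that it is ranked ahead of every Player $j>i$ who does the same. At the source this is clear. Otherwise, Player~$j$ has entered its current edge $g$ at a time $\eta$ with $\eta+\tau(g)\le\theta(e)$, and $\eta\ge\theta(g)$ by (T1). So $g$ is a feeder of $e$, and it does not precede $f$ in $\pi(e)$. If $g=f$, then Player~$j$ did not enter this edge before Player~$i$, and it has the larger number. This proves the claim. By (T2), the Players $1,\dots,i-1$ leave a free place, so Player~$i$ is admitted.

Hence Player~$i$ arrives at time $\min\{\theta(e)+\tau(e): e\text{ enters }t\}$. By (T1), this is a lower bound on its cost in every completion of $P_1,\dots,P_{i-1}$.
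\end{proof}

A deviation of Player~$i$ leads to a completion of $P_1,\dots,P_{i-1}$. Therefore, if each player uses a backward path of a timetable for that player, then the profile is a PNE. It remains to find the timetables.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Suppose that $P_1,\dots,P_{i-1}$ have been chosen in this way, and let
\[
\theta(e):=\min\{\,T:\text{in some completion, some Player $j\ge i$ enters $e$ at time $T$}\,\}.
\]
The set is not empty, because Player~$i$ may choose a path through $e$. Property (T1) holds by definition. Now take a completion and a Player~$j$ attaining the minimum for $e$. Player~$j$ occupies one of the $u(e)$ places at time $\theta(e)$, so (T2) holds in this completion. It then holds in all completions, since by Lemma~\ref{lem:ontime} the entry times of the Players $1,\dots,i-1$ are the same in all of them. Unless $e$ leaves $s$, Player~$j$ comes from an edge $f$ which it entered no earlier than $\theta(f)$. This edge is a feeder of $e$, which gives (T3). So $\theta$ is a timetable for Player~$i$, and we let $P_i$ be a backward path of $\theta$.
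\end{proof}

\section{Computing Equilibria}
\label{sec:alg}

\subsection{Raising labels by one}

We now obtain each timetable from the previous one. When Player~$i$ receives its path, we say that it is \emph{booked} on each edge $e$ of $P_i$ for the current time $\theta(e)$. A counter $b(e)$ stores the number of bookings on $e$ for time $\theta(e)$. An edge $e$ is \emph{closed} if $b(e)=u(e)$, or if $e$ does not leave $s$ and has no feeder. Algorithm~\ref{alg:raise} raises the labels of closed edges until none is left. Note that labels never decrease, so nobody is booked on $e$ for a time later than $\theta(e)$.

\begin{algorithm2e}[ht]
\KwIn{a symmetric routing game with edge priorities}
\KwOut{a PNE $(P_1,\dots,P_k)$}
$\theta(e):=\dist(s,\tail(e))$ and $b(e):=0$ for all $e\in E$\;
\For{$i:=1$ \KwTo $k$}{
  $P_i:=$ a backward path of $\theta$\;
  $b(e):=b(e)+1$ for all edges $e$ of $P_i$\;
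  \While{there is a closed edge $e$}{
    $\theta(e):=\theta(e)+1$ and $b(e):=0$\;
  }
}
\caption{\textsc{Raise}}\label{alg:raise}
\end{algorithm2e}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:raise} computes a PNE in time $\bigO(km^2+n\log n)$. For global games, the time is $\bigO(km+n\log n)$.
\end{theorem}

\begin{proof}
We show by induction that round $i$ starts with a timetable for Player~$i$ and without closed edges. For $i=1$, no player can enter an edge before the distance of its tail from $s$ has elapsed, and the last edge of a shortest path to this tail is a feeder.

Consider the \texttt{while}-loop of round $i$ and any completion of $P_1,\dots,P_i$. By Lemma~\ref{lem:ontime}, the Players $1,\dots,i$ travel as booked. When the loop starts, (T1) holds for all Players $j>i$. As long as it holds, none of them enters a closed edge $e$ at time $\theta(e)$: either the booked players take all places, or $e$ has no feeder and Player~$j$ cannot request it yet. Thus every raise preserves (T1). When the loop stops, no edge is closed, which gives (T2) and (T3) for Player~$i+1$.

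The loop does stop, because no edge is raised twice in one round. Otherwise, consider the first edge $e$ that is about to be raised for the second time. We have $b(e)=0$ since its first raise. Unless $e$ leaves $s$, it had a feeder at the start of the round. This feeder has been raised at most once, so it is still a feeder. Hence $e$ is not closed, a contradiction. This completes the induction, and so the output is a PNE.

Finally, we bound the running time. The distances take time $\bigO(m+n\log n)$. The \texttt{while}-loop can be run in time $\bigO(m)$ per round as follows. Edges with $b(e)=u(e)$ lie on $P_i$. For each node $v\neq s$, compute before the loop the minimum $d(v)$ of $\theta(f)+\tau(f)$ over the edges $f$ entering $v$, and keep a count of the minimizers not yet raised. Labels grow by at most one, so an unraised edge $e$ leaving $v$ loses its last feeder exactly if $\theta(e)=d(v)$ and this count drops to zero. Thus the edges leaving $v$ are scanned at most once.

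A backward path requires scanning at most $m$ priority lists, which takes time $\bigO(m^2)$. The labels met during its construction do not increase. So an edge that fails to be a feeder at one visit of a node also fails at all later visits. In a global game, we can therefore resume the scan of each list where it last stopped, and the path is found in time $\bigO(m)$.
\end{proof}

Theorem~\ref{thm:alg} implies the bounds $\bigO(k(m^2+n\log n))$ and, for global games, $\bigO(k(m+n\log n))$ of~\cite{SSV18}. We also recover the additional properties in Corollary~8 and Observation~9 of that paper. There, a PNE is called \emph{mistrustful} if every player uses a best response to the earlier players that no later player can delay. Lemma~\ref{lem:ontime} and the construction of backward paths give the following.

\begin{corollary}
The equilibria constructed for Theorems~\ref{thm:existence} and~\ref{thm:alg} are mistrustful, and no player uses an edge twice.
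\end{corollary}

\subsection{Relation to \textsc{Pathfinder}}

Lemma~\ref{lem:ontime} also proves the correctness of the original algorithm, whose edge labels are $\theta(e)+\tau(e)$ in our notation. \textsc{Pathfinder} starts with the same labels as Algorithm~\ref{alg:raise} and gives each player a backward path. After routing Player~$i$, it raises the fully booked edges by one; call the resulting values $\beta(e)$. Its Dijkstra search then produces labels with
\[
\theta(e)=\max\{\beta(e),d(\tail(e))\},\qquad d(s)=0,\qquad d(v)=\min_{f\text{ enters }v}\bigl(\theta(f)+\tau(f)\bigr)\quad(v\ne s).
\]
By induction along its path, a Player $j>i$ enters $e$ neither before $\beta(e)$ nor before $d(\tail(e))$, which is (T1). No time from $\beta(e)$ on is fully booked, which gives (T2), and $\theta(e)\ge d(\tail(e))$ gives (T3). So the new labels form a timetable for Player~$i+1$, and the output is a PNE. One backward path and one Dijkstra search per player take time $\bigO(k(m^2+n\log n))$ in total. This is Theorem~7 of~\cite{SSV18}.

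\section{Discussion}
\label{sec:disc}

The existence proof uses little about the ranking. Describe a request for $e$ by the pair $(f,\eta)$ of the player's current edge and entry time. We may rank these pairs by any linear order in which $(f,\eta)$ precedes $(f,\eta')$ for $\eta<\eta'$, and break ties between equal pairs by player number. Lemma~\ref{lem:ontime} then holds with the same proof if the backward path takes the feeder $f$ with the best pair $(f,\theta(f))$. Ranking first by $\eta+\tau(f)$ and then by $\pi(e)$ gives first-in first-out queues with edge-dependent tie-breaking, similar to~\cite{CCCW17}.

The common sink is not essential either. If every player has its own sink, we keep all edges reachable from $s$ and start each backward path at the sink of its player. Algorithm~\ref{alg:raise} and its analysis remain the same. The common source, however, is what makes the backward path available to the next player in line.

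Our argument says nothing about the quality of the equilibrium. The choice among equally fast edges into $t$ is arbitrary here, and we do not address the question from~\cite{SSV18} of how to make this choice so that the total cost is smallest.

\end{document}
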